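\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Her}{Her}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}

\title[The $\Cs$-algebra generated by a topological full group]{Double transitivity and the $\Cs$-algebra generated by a topological full group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
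For every ample groupoid $G$ with compact unit space, we describe the $\Cs$-subalgebra of $\Cs(G)$ generated by the topological full group. We obtain necessary and sufficient conditions for this algebra to be all of $\Cs(G)$, and for its augmentation ideal to be hereditary in $\Cs(G)$. This completes a theorem of Brix and Scarparo, who assumed that all orbits have at least three points.

The main tool is that the $\Cs$-algebra generated by a group of bisections of an \'etale groupoid depends only on the pairs of arrows that the group covers. It allows us to extend the theorem of Brix and Scarparo to all doubly transitive groups of bisections, in groupoids that need be neither ample nor Hausdorff.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be an \'etale groupoid with compact unit space $X$. The open bisections with source and range $X$ form the topological full group $[[G]]$ (see \cite{Matui,Nek}), and $\pi(U):=1_U$ defines a unitary representation of this group in $\Cs(G)$. For $\Gamma\leq[[G]]$, let $\Cs_\pi(\Gamma)$ be the $\Cs$-algebra generated by $\pi(\Gamma)$, and put
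\[
B(\Gamma):=\overline{\Span}\{1-1_U\mid U\in\Gamma\}.
\]

U.~Haagerup and K.~Olesen \cite[Proposition 5.3]{HO} proved that Thompson's group $\mathsf V$ generates the Cuntz algebra $\mathcal O_2$ in this way, and that its subgroup $\mathsf T$ does not. For Cantor minimal $\mathbb Z$-systems, E.~Scarparo \cite{Koop} proved that $B([[G]])$ is hereditary and that the commutator subgroup generates the same algebra as $[[G]]$. The closest predecessor of this paper is due to K.~A.~Brix and E.~Scarparo \cite[Theorems 4.3 and 4.6]{BS}. They assume that $G$ is ample and Hausdorff and that every orbit has at least three points. They show that $B([[G]])$ is then hereditary in $\Cs(G)$, and that $\Cs_\pi([[G]])=\Cs(G)$ exactly when $\Cs(G)$ has no tracial state. Both conclusions can fail when there are smaller orbits. Later, B.~Armstrong, L.~O.~Clark, M.~Ghandehari, E.~J.~Kang and D.~Yang \cite{ACGKY} showed that, when $X$ is finite, $\Cs_\pi([[G]])=\Cs(G)$ only if $G$ is a group.

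Our first theorem identifies $\Cs_\pi([[G]])$ and settles both questions with no hypothesis on the orbits. An invariant subset of $X$ is called \emph{small} if it has one or two points. For an invariant probability measure $\mu$, we denote by $\rho_\mu$ the natural representation of $\Cs(G)$ on $L^2(X,\mu)$.

\begin{theorem*}[Corollary~\ref{explicit}, Theorems~\ref{hereditary} and~\ref{generation}]
Let $G$ be an ample groupoid, not necessarily Hausdorff, with compact unit space.
\begin{enumerate}
\item[(i)] An element $a\in\Cs(G)$ belongs to $\Cs_\pi([[G]])$ if and only if both of the following hold:
\begin{itemize}
\item there is $c\in\C$ such that $\rho_\mu(a)1=c1$ and $\rho_\mu(a^*)1=\bar c1$ for every invariant probability measure $\mu$;
\item for every small set $Y$, the image of $a$ in $\Cs(G|_Y)$ lies in the $\Cs$-algebra generated by the image of $[[G]]$.
\end{itemize}
\item[(ii)] $B([[G]])$ is hereditary in $\Cs(G)$ if and only if, for every small set $Y$ and $x\in Y$, either $x$ belongs to every $U\in[[G]]$, or each $g\in G^x_x$ belongs to some $U\in[[G]]$ containing $Y\setminus\{x\}$.
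\item[(iii)] $\Cs_\pi([[G]])=\Cs(G)$ if and only if either $\Cs(G)$ has no tracial state, or the only invariant probability measure is a point mass $\delta_x$ and each $g\in G_x^x$ belongs to some $U\in[[G]]$.
\end{enumerate}
\end{theorem*}

The description holds, suitably phrased, in every quotient of $\Cs(G)$ (Theorem~\ref{description}). If $G$ has no fixed points, it follows that $[[G]]$ generates $\Cs_r(G)$ exactly when $G$ is not fiberwise amenable (Corollary~\ref{reduced}).

Our second theorem concerns subgroups. We call $\Gamma\leq[[G]]$ \emph{doubly transitive} if every bisection with at most two elements is contained in a member of $\Gamma$.

\begin{theorem*}[Theorems~\ref{closure} and~\ref{burnside}]
Let $G$ be an \'etale groupoid with compact unit space, and let $\Gamma\leq[[G]]$.
\begin{enumerate}
\item[(i)] $\Cs_\pi(\Gamma)$ depends only on the subset $\bigcup_{U\in\Gamma}U\times U$ of $G\times G$.
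\item[(ii)] If $\Gamma$ is doubly transitive, then $B(\Gamma)$ is hereditary in $\Cs(G)$, and $\Cs_\pi(\Gamma)=\Cs(G)$ if and only if every invariant probability measure is a point mass.
\end{enumerate}
\end{theorem*}

The hypotheses of Brix and Scarparo make $[[G]]$ doubly transitive, so (ii) contains their theorem. It also applies to the alternating full group when all orbits have at least four points, and to $\mathsf T$ acting on the circle. M.~Kennedy, S.-J.~Kim, X.~Li, S.~Raum and D.~Ursu \cite{KKLRU} asked how to find subgroups of $[[G]]$ that generate proper subalgebras. In the absence of invariant measures, such subgroups must fail to be doubly transitive. We do not obtain a necessary and sufficient condition for an arbitrary subgroup to generate $\Cs(G)$; see Example~\ref{limits}.

The second theorem is modelled on two classical facts about finite permutation groups. The commutant of a permutation representation depends only on H.~Wielandt's $2$-closure \cite{Wie}, and the permutation representation of a doubly transitive group is the sum of a trivial and an irreducible representation. Accordingly, we argue with commutants. The local computation in Proposition~\ref{key} is a variant of \cite[Lemma 4.1]{BS}. Orbits with at most two points are handled with J.~Glimm's Stone--Weierstrass theorem.

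Section~\ref{pre} fixes notation. Section~\ref{pairs} deals with groups covering pairs of arrows, and Section~\ref{double} with the algebras generated by doubly transitive groups. The first theorem is proved in Section~\ref{full}.

\section{Preliminaries}\label{pre}

\subsection{\'Etale groupoids}
Throughout, $G$ is an \'etale groupoid whose unit space $X$ is compact and Hausdorff. We do not assume that $G$ is Hausdorff or second countable. We call $G$ \emph{ample} if $X$ is totally disconnected. A \emph{bisection} is a subset $S\subset G$ on which $r$ and $s$ are injective, and $\theta_S:=r\circ(s|_S)^{-1}$.

We write $G(x)$ for the orbit of $x\in X$, $G_x^x$ for its isotropy group, and $G|_E:=r^{-1}(E)\cap s^{-1}(E)$ for $E\subset X$. A set is \emph{invariant} if it is a union of orbits. The set $X_1$ of \emph{fixed points}, that is, points with $G(x)=\{x\}$, is closed. The set $X_{\geq3}:=\{x\mid |G(x)|\geq3\}$ is open.

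Let $\cC(G)$ be the convolution $*$-algebra spanned by the spaces $C_c(S)$, where $S$ is an open bisection and functions are extended by zero (see \cite{Exel}). Its enveloping $\Cs$-algebra is $\Cs(G)$, and its completion in the left regular representation on $\ell^2(G)$ is $\Cs_r(G)$. For $g\in G$, the functional $a\mapsto a(g)=\langle a\delta_{s(g)},\delta_g\rangle$ extends continuously to $\Cs(G)$. For $a\in\cC(G)$, put $r_*a(x):=\sum_{r(g)=x}a(g)$ and $s_*a(x):=\sum_{s(g)=x}a(g)$. These are continuous functions on $X$.

A Radon probability measure $\mu$ on $X$ is \emph{invariant} if $\mu(r(S))=\mu(s(S))$ for all open bisections $S$. Such a measure exists if and only if $\Cs(G)$ has a tracial state. Indeed, a tracial state restricts to an invariant measure, and an invariant measure gives the tracial state $a\mapsto\int_Xa(x)\,d\mu(x)$. An invariant measure also gives a representation on $L^2(X,\mu)$,
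\[
(\rho_\mu(a)\eta)(x):=\sum_{r(g)=x}a(g)\eta(s(g)).
\]
The constant function $1$ is a cyclic vector, and its vector state is $\omega_\mu(a)=\int r_*a\,d\mu$. The uniform measure on a finite non-empty invariant set is invariant. A point mass $\delta_x$ is invariant exactly when $x\in X_1$.

\subsection{Topological full groups}
Let $[[G]]$ be the group of open bisections $U$ with $r(U)=s(U)=X$. We write $U_x$ for the element of $U$ with source $x$. Thus $x\in U$ means that $U_x$ is a unit. For $U,V\in[[G]]$, the set $\{x\mid U_x=V_x\}=s(U\cap V)$ is open. Following \cite{BS}, we say that $\Gamma\leq[[G]]$ \emph{covers} a subset of $G$ if that subset lies in $\bigcup_{U\in\Gamma}U$.

\subsection{Unitary representations}
From now on, $A$ denotes a quotient of $\Cs(G)$, such as $\Cs(G)$ or $\Cs_r(G)$. We keep the same names for elements of $\cC(G)$ and their images in $A$, and we abbreviate the unitary $1_U$ to $U$. The algebras $\Cs_\pi(\Gamma)$ and $B(\Gamma)$ are formed inside $A$. When $\Gamma$ is understood, we write
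\[
D:=\Cs_\pi(\Gamma),\qquad B:=B(\Gamma).
\]
Then $B$ is an ideal of $D$ and $D=\C1+B$. A state vanishes on $B$ exactly when its GNS vector is fixed by $\Gamma$.

Let $\cP(A)$ be the set of invariant probability measures $\mu$ for which $\omega_\mu$, or equivalently $\rho_\mu$, factors through $A$. This set is convex, and $\omega_\mu$ vanishes on $B$ for every $\mu\in\cP(A)$.

The hereditary $\Cs$-subalgebra generated by $B$ is $\Her(B):=\overline{\Span}\,BAB$. An approximate unit of $B$ is also one for $\Her(B)$. A closed left ideal is the intersection of the left kernels of the pure states vanishing on it \cite[Theorem 2.9.5]{Dix}. Therefore
\begin{equation}\label{her}
\Her(B)=\{a\in A\mid\varphi(a^*a)=\varphi(aa^*)=0\text{ for all pure states $\varphi$ with }\varphi|_B=0\}.
\end{equation}

We let $A$ act in its universal representation. The bicommutant and Hahn--Banach theorems give
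\begin{equation}\label{HB}
A\cap D''=D.
\end{equation}
The spectral measure of $C(X)$ assigns a projection $p_E\in A''$ to each Borel set $E\subset X$. We shall use the following standard properties.
\begin{itemize}
\item $p_E$ is the strong limit of the projections $p_K$, for $K\subset E$ compact.
\item $Up_EU^*=p_{\theta_U(E)}$, and $Up_E=Vp_E$ whenever $U_x=V_x$ for all $x\in E$.
\item If $E$ is invariant, then $p_E$ is central in $A''$.
\end{itemize}

For a finite invariant set $Y$, let $A_Y$ be the quotient of $A$ by the ideal generated by $C_0(X\setminus Y)$. We denote images in $A_Y$ by $a_Y$, $B_Y$ and $D_Y$. The algebra $A_Y$ is a quotient of $\Cs(G|_Y)$, and equals $\Cs(G|_Y)$ if $A=\Cs(G)$. The algebras $B_Y$ and $D_Y$ are the ones attached to the image of $\Gamma$ in $[[G|_Y]]$. Since $p_Y$ is central, a state factors through $A_Y$ exactly when the measure it induces on $X$ is carried by $Y$.

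\begin{lemma}\label{local}
Let $Z\subset X$ be an invariant Borel set, and suppose that $\Gamma\leq[[G]]$ covers $G|_Z$.
\begin{enumerate}
\item[(i)] $p_ZA$ lies in the weakly closed span of $\{p_EU\mid E\subset Z\text{ Borel},\ U\in\Gamma\}$.
\item[(ii)] A state $\varphi$ of $A$ with $\varphi|_B=0$ and $\varphi(p_Z)=1$ equals $\omega_\mu$ for some $\mu\in\cP(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be an open bisection and $f\in C_c(S)$. A compact set $K\subset Z\cap r(S)$ has a finite Borel partition $(E_i)$ with $E_i\subset r(S\cap U_i)$ for some $U_i\in\Gamma$. Then
\[
p_Kf=\sum_ip_{E_i}(r_*f)U_i .
\]
As $K$ increases, $p_Kf$ converges strongly to $p_Zf$. This proves (i).

For (ii), let $\xi$ be the GNS vector of $\varphi$ and let $\mu$ be the induced measure. Since $p_Z$ is central, $p_Z\xi=\xi$ and $U_i\xi=\xi$, the same formula gives $f\xi=(r_*f)\xi$. Hence
\[
\int|r_*f|^2\,d\mu=\varphi(f^*f)=\int|s_*f|^2\,d\mu .
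\]
Taking the supremum over $0\leq f\leq1$ shows that $\mu$ is invariant. Finally, $\varphi(f)=\int r_*f\,d\mu=\omega_\mu(f)$.
\end{proof}

\section{Groups covering pairs of arrows}\label{pairs}

We first give examples of doubly transitive groups. We then show that $\Cs_\pi(\Gamma)$ sees only the pairs of arrows covered by $\Gamma$.

\begin{definition}
A subgroup $\Gamma\leq[[G]]$ is \emph{doubly transitive} if every bisection with at most two elements is contained in a member of $\Gamma$.
\end{definition}

If $G=X\times X$ with $X$ finite, this is the usual notion for permutation groups.

\begin{lemma}\label{move}
Let $\{g,h\}$ be a bisection with two elements, and suppose that $h\in U\in\Gamma$. Put $g':=(U^{-1})_{r(g)}\,g$. Then $s(h)\notin\{s(g'),r(g')\}$, and if $U'\in\Gamma$ contains $g'$ and $s(h)$, then $UU'$ contains $g$ and $h$.

In particular, $\Gamma$ is doubly transitive if it covers $G$ and, for every $y\in X$, the subgroup $\{U\in\Gamma\mid y\in U\}$ covers $G|_{X\setminus\{y\}}$.
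\end{lemma}

\begin{proof}
We have $s(g')=s(g)\neq s(h)$ and $r(g')=\theta_U^{-1}(r(g))\neq\theta_U^{-1}(r(h))=s(h)$. Moreover, $(UU')_{s(g)}=U_{r(g')}g'=g$ and $(UU')_{s(h)}=U_{s(h)}=h$.
\end{proof}

Part (i) of the next lemma is \cite[Lemma 3.4]{BS}, and the same construction gives part (ii).

\begin{lemma}\label{ample}
Let $G$ be ample, let $g\in G$, and put $x:=s(g)$.
\begin{enumerate}
\item[(i)] If $x\notin X_1$, then $g$ lies in a member of $[[G]]$.
\item[(ii)] If $y\in X\setminus\{x,r(g)\}$ and $G(x)\not\subset\{x,y\}$, then $\{g,y\}$ lies in a member of $[[G]]$.
\item[(iii)] Every bisection in $G|_{X_{\geq3}}\cup X$ with at most two elements lies in a member of $[[G]]$.
\end{enumerate}
In particular, $[[G]]$ is doubly transitive if $X=X_{\geq3}$.
\end{lemma}

\begin{proof}
Suppose that $r(g)\neq x$. Take a compact open bisection $S\ni g$ whose source and range are disjoint and, in case (ii), avoid $y$. The \emph{transposition} $S\cup S^{-1}\cup(X\setminus(s(S)\cup r(S)))$ is as required.

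If $r(g)=x$, choose $k\in G$ with $s(k)=x\neq r(k)$, and with $r(k)\neq y$ in case (ii). Apply the previous paragraph to both factors of $g=k^{-1}(kg)$. This proves (i) and (ii).

In (iii), singletons and pairs of units are covered by (i) or by $X$. For the remaining bisections $\{g,h\}$, we may assume that $g\in G|_{X_{\geq3}}$. Choose $U\ni h$, using (i) or $U=X$. Now apply Lemma~\ref{move}, with $U'$ supplied by (ii).
\end{proof}

\begin{example}\label{alt}
Let $G$ be ample. Nekrashevych's \emph{alternating full group} $\mathsf A(G)$ \cite{Nek} is generated by the \emph{$3$-cycles}
\[
S\cup S'\cup(S'S)^{-1}\cup\big(X\setminus(s(S)\cup r(S)\cup r(S'))\big),
\]
where $S,S'$ are compact open bisections and the sets $s(S)$, $r(S)=s(S')$ and $r(S')$ are pairwise disjoint.

If all orbits have at least four points, then $\mathsf A(G)$ is doubly transitive. Indeed, let $s(g)$, $r(g)$ and $y$ be distinct. There is an arrow from $r(g)$ to a point different from all three, so some $3$-cycle contains $g$ and $y$. Isotropy elements are treated as in Lemma~\ref{ample}, and Lemma~\ref{move} applies. A similar covering argument appears in \cite{Dich}.
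\end{example}

\begin{example}\label{circle}
Let $G$ be the groupoid of germs of Thompson's group $\mathsf T$ acting on the circle. It is neither ample nor Hausdorff, and $\mathsf T$ covers it. We claim that $\mathsf T$ is doubly transitive.

Let $\gamma\in\mathsf T$ and $y\notin\{x,\gamma(x)\}$. Choose closed arcs $I$ and $J$ with dyadic endpoints, containing $x$ and $y$ in their interiors, such that $J$ is disjoint from $I\cup\gamma(I)$. Any two arcs with dyadic endpoints are related by an increasing dyadic piecewise linear homeomorphism. Hence some element of $\mathsf T$ agrees with $\gamma$ on $I$ and with the identity on $J$. The claim follows from Lemma~\ref{move}.
\end{example}

For later use, we prove the main result of this section for bisections that are only Borel. A \emph{piecewise bisection} is a set
\[
V=\bigsqcup_{i=1}^nV_iE_i,\qquad V_i\in[[G]],
\]
where both $(E_i)$ and $(\theta_{V_i}(E_i))$ are Borel partitions of $X$. Its \emph{unitary} is $\sum_iV_ip_{E_i}\in A''$.

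\begin{proposition}\label{borel}
Let $\Gamma\leq[[G]]$, and let $V$ be a piecewise bisection. Suppose that any two elements of $V$, equal or not, lie in a common member of $\Gamma$. Then the unitary of $V$ belongs to $D''$.
\end{proposition}

\begin{proof}
Let $v$ be this unitary and let $t\in D'$. Fix $i,j$ and compact sets $K\subset E_i$ and $L\subset E_j$. By hypothesis, the open rectangles
\[
s(U\cap V_i)\times s(U\cap V_j),\qquad U\in\Gamma,
\]
cover $K\times L$. Choose a finite subcover. The first sides of these rectangles generate a finite Borel partition of $K$, and the second sides generate one of $L$.

If $K'$ and $L'$ are atoms of the two partitions, then $K'\times L'$ lies in one of the rectangles. So some $U\in\Gamma$ agrees with $V_i$ on $K'$ and with $V_j$ on $L'$. Since $UtU^*=t$, we get
\[
V_ip_{K'}\,t\,p_{L'}V_j^*=Up_{K'}\,t\,p_{L'}U^*=p_{\theta_U(K')}\,t\,p_{\theta_U(L')}=p_{\theta_{V_i}(K')}\,t\,p_{\theta_{V_j}(L')}.
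\]
Summing over the atoms, and then letting $K$ and $L$ increase, gives
\[
V_ip_{E_i}\,t\,p_{E_j}V_j^*=p_{\theta_{V_i}(E_i)}\,t\,p_{\theta_{V_j}(E_j)}.
\]
The sum of these identities over $i$ and $j$ is $vtv^*=t$.
\end{proof}

\begin{theorem}\label{closure}
Let $\Gamma\leq[[G]]$ and $V\in[[G]]$. If $V\times V\subset\bigcup_{U\in\Gamma}U\times U$, then $V\in\Cs_\pi(\Gamma)$. Consequently, $\Cs_\pi(\Gamma)$ depends only on $\bigcup_{U\in\Gamma}U\times U$, and $\Cs_\pi(\Gamma)=\Cs_\pi([[G]])$ whenever $\Gamma$ is doubly transitive.
\end{theorem}

\begin{proof}
By Proposition~\ref{borel} and \eqref{HB}, we have $V\in A\cap D''=D$.
\end{proof}

\section{Representations of doubly transitive groups}\label{double}

The next proposition is stated relative to an invariant set $Z$. We use it with $Z=X$ in this section and with $Z=X_{\geq3}$ in the next.

\begin{proposition}\label{key}
Let $\Gamma\leq[[G]]$, and let $Z\subset X$ be an invariant Borel set. Suppose that every bisection in $G|_Z\cup X$ with at most two elements lies in a member of $\Gamma$. Then $BaB\subset B$ for every $a\in A$ with $p_Za=a$.
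\end{proposition}

\begin{proof}
By Proposition~\ref{borel}, $D''$ contains the unitary of every piecewise bisection in $G|_Z\cup X$. Fix $U,V\in\Gamma$. We claim that
\begin{equation}\label{claim}
m(E):=(1-U)^*p_E(1-V)\in D''\qquad\text{for every Borel set }E\subset Z.
\end{equation}
Put $\alpha:=\theta_U^{-1}$ and $\beta:=\theta_V^{-1}$. Since $m$ is additive, we may assume that one of the following holds at all points $x\in E$:
\begin{enumerate}
\item[(a)] $\alpha(x)=x$;
\item[(b)] $\beta(x)=x$;
\item[(c)] $\alpha(x)=\beta(x)\neq x$;
\item[(d)] $x$, $\alpha(x)$ and $\beta(x)$ are distinct.
\end{enumerate}

In case (a), the unitary $u:=Up_E+1-p_E$ lies in $D''$, and $p_E(1-U)=1-u$. Hence $m(E)=(1-u)^*(1-V)\in D''$. Case (b) is symmetric.

For the other cases, note that $m(E)$ is the strong limit of $m(K)$ over compact $K\subset E$. By partitioning such a $K$ into finitely many pieces, we may assume that $E$ is disjoint from $\alpha(E)$ and $\beta(E)$. In case (d), we may also assume that $\alpha(E)\cap\beta(E)=\emptyset$. Put
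\[
d:=p_E(1-U),\qquad e:=p_E(1-V),
\]
so that $m(E)=d^*e$. The operator
\[
1-d^*d=Up_{\alpha(E)}+U^*p_E+(1-p_E-p_{\alpha(E)})
\]
is the unitary of a piecewise bisection in $G|_Z\cup X$. Thus $d^*d\in D''$, and likewise $e^*e\in D''$.

In case (c), put $F:=\alpha(E)=\beta(E)$. The homeomorphism $\theta_{U^{-1}V}$ fixes $F$ pointwise, so $w:=U^*Vp_F+1-p_F$ lies in $D''$. Since $p_Ew=p_E$ and $p_EU=Up_F$, we have
\[
dw=p_E-Up_Fw=p_E-Vp_F=e.
\]
Hence $m(E)=(d^*d)w\in D''$.

In case (d), the operators $p_EUp_E$, $p_EV^*p_E$ and $p_EUV^*p_E$ all vanish. So $de^*=p_E$, and $m(E)=(d^*d)(e^*e)\in D''$. This proves \eqref{claim}.

For $W\in\Gamma$, we have $W(1-V)=(1-WV)-(1-W)$. Therefore \eqref{claim} gives $(1-U)^*p_EW(1-V)\in D''$. By Lemma~\ref{local}(i) and \eqref{HB}, it follows that $BaB\subset D$. Multiplying by an approximate unit of the ideal $B$ of $D$ shows that $BaB\subset B$.
\end{proof}

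\begin{theorem}\label{burnside}
Let $G$ be an \'etale groupoid with compact unit space, let $A$ be a quotient of $\Cs(G)$, and let $\Gamma\leq[[G]]$ be doubly transitive.
\begin{enumerate}
\item[(i)] $B(\Gamma)$ is a hereditary $\Cs$-subalgebra of $A$, and
\[
B(\Gamma)=\{a\in A\mid\rho_\mu(a)1=\rho_\mu(a^*)1=0\text{ for all }\mu\in\cP(A)\}.
\]
\item[(ii)] $\Cs_\pi(\Gamma)=A$ if and only if every $\mu\in\cP(A)$ is a point mass.
\item[(iii)] If $G$ has no fixed points, then $B(\Gamma)$ is full in $A$. If $A$ is also separable, then $B(\Gamma)$ and $A$ are stably isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Proposition~\ref{key} with $Z=X$ gives $B=\Her(B)$. The formula follows from \eqref{her} and Lemma~\ref{local}(ii).

(ii) Suppose that $D=A$ and $\mu\in\cP(A)$. Then $\C1\subset L^2(X,\mu)$ is invariant under $\rho_\mu(C(X))$, so $\mu$ is a point mass.

Conversely, a convex set of point masses has at most one element. If $\cP(A)$ is empty, then $B=A$ by (i). If $\cP(A)=\{\delta_x\}$, then $\rho_{\delta_x}$ is a character with kernel $B$. In both cases $D=A$.

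(iii) Given $x\in X$, choose $U\in\Gamma$ with $\theta_U(x)\neq x$. Choose $f\in C(X)$ with $f(x)=1$ and $fUfU^*=0$. Then $f^2$ lies in the ideal of $A$ generated by $B$. These functions $f^2$ have no common zero, so the ideal contains $1$. Finally, a full hereditary subalgebra of a separable $\Cs$-algebra is stably isomorphic to it by Brown's theorem \cite[Theorem 2.8]{Brown}.
\end{proof}

Part (iii) removes the assumptions of minimality and essential principality from \cite[Corollary 4.4]{BS}.

\begin{corollary}
Let $G$ be ample, with all orbits of at least four points. Then $\Cs_\pi(\mathsf A(G))=\Cs_\pi([[G]])$, and $B(\mathsf A(G))$ is full and hereditary in $A$. Moreover, $\mathsf A(G)$ generates $\Cs(G)$ if and only if $\Cs(G)$ has no tracial state.
\end{corollary}

\begin{proof}
Combine Example~\ref{alt} with Theorems~\ref{closure} and~\ref{burnside}.
\end{proof}

The number four cannot be lowered. For the pair groupoid on three points, $B(\mathsf A(G))$ is a two-dimensional subalgebra of $M_3(\C)$, so it is not hereditary.

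\begin{example}
The group $\mathsf T$ preserves no probability measure on the circle. By Example~\ref{circle}, it generates the full $\Cs$-algebra of its groupoid of germs on the circle.
\end{example}

\begin{example}
Let $X$ be finite and $A=\Cs_r(G)$. Every bisection extends to a member of $[[G]]$, so $[[G]]$ is doubly transitive. The algebra $A$ is a direct sum of matrix algebras over the reduced $\Cs$-algebras of the isotropy groups. Hence $\cP(A)$ consists of the invariant probability measures carried by the units with amenable isotropy. So $[[G]]$ generates $\Cs_r(G)$ if and only if at most one unit has an amenable isotropy group. The case of the disjoint union of two copies of the free group $\mathbb F_2$ was found in \cite{ACGKY}.
\end{example}

\begin{example}\label{limits}
Let $G_{[2]}$ be the Cuntz groupoid, so that $[[G_{[2]}]]=\mathsf V$ and $\Cs(G_{[2]})=\mathcal O_2$. The group $\mathsf T$ covers $G_{[2]}$ by \cite[Example 3.3]{BS}, but does not generate $\mathcal O_2$ by \cite[Proposition 5.3]{HO}. Thus Theorems~\ref{closure} and~\ref{burnside} fail if pairs of arrows are replaced by single arrows.

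On the other hand, double transitivity is not necessary for generation. The group $\mathsf V\times\mathsf V$ generates $\Cs(G_{[2]}\times G_{[2]})=\mathcal O_2\otimes\mathcal O_2$. It is not doubly transitive, because it preserves the relation of having the same first coordinate.
\end{example}

\section{Representations of topological full groups}\label{full}

In this section, $G$ is ample and $\Gamma=[[G]]$. Recall that an invariant set is small if it has one or two points. A small set is therefore a single fixed point, a pair of fixed points, or an orbit with two points.

We need Glimm's theorem \cite{Glimm} in the following form. Let $D_1\subset D_2$ be $\Cs$-algebras with a common unit. If $D_1$ separates the points of the weak$^*$ closure of the set of pure states of $D_2$, then $D_1=D_2$. We apply it with the help of two lemmas.

\begin{lemma}\label{pure}
Let $\varphi$ be a pure state of $A$, and let $\mu$ be the measure it induces on $X$.
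\begin{enumerate}
\item[(i)] If $\mu(X_{\geq3})=0$, then the support of $\mu$ has at most two points.
\item[(ii)] If $\varphi|_B=0$, then either $\varphi$ factors through $A_{\{x\}}$ for some $x\in X_1$, or else $\mu\in\cP(A)$, $\mu(X_1)=0$ and $\varphi=\omega_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The GNS representation is irreducible, so every invariant Borel set has measure $0$ or $1$.

(i) Suppose that three disjoint open sets have positive measure. Their saturations are open and invariant, so each has measure $1$. The intersection of the saturations lies in $X_{\geq3}$, which is a contradiction.

(ii) If $\mu(X_1)=1$, then $\mu$ is a point mass, because every Borel subset of $X_1$ is invariant. If $\mu(X_1)=0$, apply Lemma~\ref{local}(ii) with $Z=X\setminus X_1$. This is possible by Lemma~\ref{ample}(i).
\end{proof}

\begin{lemma}\label{finite}
Let $a\in A$ satisfy $a_Y\in B_Y$ for every small set $Y$. Then $a_Y\in D_Y$ for every finite invariant set $Y\subset X\setminus X_{\geq3}$.
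\end{lemma}

\begin{proof}
First let $Y=O\sqcup O'$ consist of two orbits. If both are fixed points, then $Y$ is small. So assume that $|O|=2$.

Given $U\in\Gamma$, consider $V:=UO\cup O'\in[[G|_Y]]$. Two elements of $UO$ lie in $U$, and two elements of $O'$ lie in $X$. An element of $UO$ and an element of $O'$ lie in a common member of $\Gamma$ by Lemma~\ref{ample}(ii). Theorem~\ref{closure}, applied to $G|_Y$ and $A_Y$, gives $V\in D_Y$.

Thus $D_Y$ contains $1-V=(1-U)p_O$, and hence also $(1-U)p_{O'}$. In the decomposition $A_Y=A_O\oplus A_{O'}$, we obtain $B_O\oplus B_{O'}\subset D_Y$. Since $O$ and $O'$ are small, $a_Y\in D_Y$.

In general, let $O_1,\dots,O_n$ be the orbits in $Y$, and work in the universal representation of $A_Y$. Let $t\in D_Y'$. Each $t_{ij}:=p_{O_i}tp_{O_j}$ commutes with $D_Y$. By the hypothesis if $i=j$, and by the case just treated otherwise, some $d\in D_Y$ agrees with $a_Y$ on $O_i\cup O_j$. Then
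\[
a_Yt_{ij}=dt_{ij}=t_{ij}d=t_{ij}a_Y.
\]
So $a_Y$ commutes with $t=\sum_{i,j}t_{ij}$, and $a_Y\in D_Y$ by \eqref{HB}.
\end{proof}

\begin{theorem}\label{description}
Let $G$ be an ample groupoid with compact unit space, let $A$ be a quotient of $\Cs(G)$, and let $B=B([[G]])$. Then
\[
B=\{a\in\Her(B)\mid a_Y\in B_Y\text{ for every small set }Y\}.
\]
\end{theorem}

\begin{proof}
The right-hand side is a $\Cs$-algebra $\widehat B$ containing $B$. Put $\widehat D:=\C1+\widehat B$. Let $J$ be the ideal of $A$ generated by $C_0(X_{\geq3})$, and let $q\colon A\to A/J$ be the quotient map.

We first show that $q(\widehat D)=q(D)$. We may assume that $J\neq A$. Let $\varphi_1,\varphi_2$ be weak$^*$ limits of pure states of $q(\widehat D)$ that agree on $q(D)$. Pure states of a subalgebra extend to pure states. By compactness, $\varphi_i$ therefore extends to a weak$^*$ limit $\psi_i$ of pure states of $A/J$.

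By Lemma~\ref{pure}(i), each pure state of $A/J$ induces a measure of the form $\lambda\delta_x+(1-\lambda)\delta_y$, with $x,y\in X\setminus X_{\geq3}$ and $\lambda\in[0,1]$. These measures form a weak$^*$ compact set. Hence the measures induced by $\psi_1$ and $\psi_2$ have the same form.

Both are thus carried by one finite invariant set $Y\subset X\setminus X_{\geq3}$, and both states factor through $A_Y$. By Lemma~\ref{finite}, $\widehat D$ and $D$ have the same image in $A_Y$. So $\varphi_1=\varphi_2$, and Glimm's theorem gives $q(\widehat D)=q(D)$.

Now let $a\in\widehat B$, and write $a=d+j$ with $d\in D$ and $j\in J$. Let $(e_\lambda)$ be an approximate unit of $B$. We have $e_\lambda de_\lambda\in B$, because $B$ is an ideal of $D$. We also have $e_\lambda je_\lambda\in B$, by Lemma~\ref{ample}(iii) and Proposition~\ref{key} with $Z=X_{\geq3}$. Since $a\in\Her(B)$, it follows that $a=\lim_\lambda e_\lambda ae_\lambda\in B$.
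\end{proof}

For the full $\Cs$-algebra, the description can be stated in terms of measures.

\begin{corollary}\label{explicit}
Let $A=\Cs(G)$ and $a\in A$. Then $a\in\Cs_\pi([[G]])$ if and only if the following hold:
\begin{enumerate}
\item[(i)] there is $c\in\C$ with $\rho_\mu(a)1=c1$ and $\rho_\mu(a^*)1=\bar c1$ for every invariant probability measure $\mu$;
\item[(ii)] $a_Y\in D_Y$ for every small set $Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
Necessity follows from $D=\C1+B$. For sufficiency, we may assume that $c=0$. Let $\mu$ be the uniform measure on a small set $Y$. Then $\omega_\mu$ is a state of $A_Y$ vanishing on $B_Y$ and on $a_Y\in\C1+B_Y$. Hence $a_Y\in B_Y$.

Let $\varphi$ be a pure state vanishing on $B$. By Lemma~\ref{pure}(ii), it is either some $\omega_\mu$ or factors through some $A_{\{x\}}$. In the first case, $\varphi(a^*a)=\varphi(aa^*)=0$ by (i). In the second case, the same holds because $a_{\{x\}}\in B_{\{x\}}$. Thus $a\in\Her(B)$ by \eqref{her}, and Theorem~\ref{description} applies.
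\end{proof}

The next result reduces the questions of heredity and generation to invariant measures and small sets.

\begin{corollary}\label{criteria}
Let $A$ be a quotient of $\Cs(G)$.
\begin{enumerate}
\item[(i)] $B$ is hereditary in $A$ if and only if $B_Y$ is hereditary in $A_Y$ for every small set $Y$.
\item[(ii)] $D=A$ if and only if every $\mu\in\cP(A)$ is a point mass and $D_Y=A_Y$ for every small set $Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem~\ref{description}, since the image of $\Her(B)$ in $A_Y$ is $\Her(B_Y)$. In (ii), necessity is proved as in Theorem~\ref{burnside}(ii).

Assume the two conditions in (ii). Each $B_Y$ is then an ideal of $A_Y$, so $B$ is hereditary by (i). Invariant point masses sit at fixed points. So, by Lemma~\ref{pure}(ii), every pure state vanishing on $B$ factors through $A_{\{x\}}=\C1+B_{\{x\}}$ for some $x\in X_1$. In particular, it is a character.

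Any two such states factor through a common $A_Y=\C1+B_Y$ with $Y$ small, and therefore coincide. By \eqref{her}, $B$ is either $A$ or the kernel of a character. Hence $D=A$.
\end{proof}

We now make these criteria explicit for $A=\Cs(G)$.

\begin{theorem}\label{hereditary}
Let $G$ be an ample groupoid with compact unit space. The following are equivalent:
\begin{enumerate}
\item[(i)] $B([[G]])$ is hereditary in $\Cs(G)$;
\item[(ii)] for every small set $Y$ and $x\in Y$, either $x$ belongs to every $U\in[[G]]$, or each $g\in G_x^x$ belongs to some $U\in[[G]]$ containing $Y\setminus\{x\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call $x$ \emph{inert} if it belongs to every $U\in\Gamma$. Inert points are fixed, by Lemma~\ref{ample}(i).

(ii)$\implies$(i): Let $Y$ be small, and let $Y'$ be the invariant set of its non-inert points. Then $A_{Y'}$ is a direct summand of $A_Y$, and $B_Y=B_{Y'}\oplus0$. If $Y'$ is non-empty, the image of $\Gamma$ in $[[G|_{Y'}]]$ is doubly transitive by (ii), Lemma~\ref{ample}(i) and Lemma~\ref{move}. So $B_Y$ is hereditary by Theorem~\ref{burnside}, and Corollary~\ref{criteria}(i) applies.

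(i)$\implies$(ii): Let $Y$ be small and let $x\in Y$ be non-inert. Put
\[
\Gamma_0:=\{U\in\Gamma\mid\theta_U(x)=x\},\qquad L:=\{U_x\mid U\in\Gamma_0\}\leq G_x^x.
\]
We claim that $L=G_x^x$. If $x\notin X_1$, this is Lemma~\ref{ample}(i). Let $x\in X_1$, and suppose that $k\in G_x^x\setminus L$. Then evaluation at $k$ vanishes on $D$.

Choose $V\in\Gamma$ with $l:=V_x\neq x$, and a compact open bisection $S\ni k$. By (i), the element $(1-V)1_S(1-V)$ lies in $B$. Its restriction to $G_x^x$ is the element $k-lk-kl+lkl$ of the group algebra, in which $k$ has coefficient $1$ or $2$. This contradiction proves the claim, and settles the case $Y=\{x\}$.

Now let $Y=\{x,y\}$ with $y\neq x$. Then $\Gamma_0$ is also the stabilizer of $y$. Define subgroups
\[
N:=\{U_x\mid U\in\Gamma,\ y\in U\}\leq G^x_x,\qquad N':=\{U_y\mid U\in\Gamma_0,\ U_x\in N\}\leq G^y_y.
\]
We must show that $N=L$. For $U\in\Gamma_0$, we have
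\begin{equation}\label{goursat}
U_x\in N\iff U_y\in N'.
\end{equation}
Indeed, suppose that $U_y=W_y$ with $W\in\Gamma_0$ and $W_x\in N$. Then $y\in W^{-1}U$, so $W_x^{-1}U_x\in N$ and $U_x\in N$. The other implication holds by definition.

The formulas $\psi(a):=\sum_{n\in N}a(n)$ and $\psi'(a):=\sum_{n\in N'}a(n)$ define states of $\Cs(G)$. They are vector states of the quasi-regular representations on $\ell^2(s^{-1}(x)/N)$ and $\ell^2(s^{-1}(y)/N')$. They agree on $\Gamma_0$ by \eqref{goursat}, and both vanish on $\Gamma\setminus\Gamma_0$. So they agree on $D$.

Suppose that some $V\in\Gamma_0$ has $V_x\notin N$. Choose a clopen set $E\subset X$ with $E\cap Y=\{x\}$. By (i), the element $b:=(1-V)^*1_E(1-V)$ lies in $B$. Its restriction to $G|_Y$ is $2x-V_x-V_x^{-1}$. Hence $\psi(b)=2$ and $\psi'(b)=0$, a contradiction.
\end{proof}

\begin{theorem}\label{generation}
Let $G$ be an ample groupoid with compact unit space. The following are equivalent:
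\begin{enumerate}
\item[(i)] $\Cs_\pi([[G]])=\Cs(G)$;
\item[(ii)] $[[G]]$ covers $G$, and every invariant probability measure is a point mass;
\item[(iii)] either $\Cs(G)$ has no tracial state, or the only invariant probability measure is a point mass $\delta_x$ and $[[G]]$ covers $G_x^x$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\implies$(ii): If $g$ lies in no member of $[[G]]$, then evaluation at $g$ is a non-zero functional vanishing on $D$. The statement about measures is part of Corollary~\ref{criteria}(ii).

(ii)$\implies$(iii): The invariant probability measures form a convex set, so there is at most one.

(iii)$\implies$(i): Every small set carries an invariant uniform measure. So in the first case there are no small sets. In the second case the only one is $\{x\}$, and $D_{\{x\}}=\Cs(G_x^x)$. Now apply Corollary~\ref{criteria}(ii).
\end{proof}

\begin{example}
Let $G$ be the pair groupoid on $\N$ with a unit $\infty$ adjoined, so that $X$ is the one-point compactification of $\N$. Then $\Cs(G)$ is the unitization of the compact operators. It has a tracial state, and it is generated by $[[G]]$.

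The groupoid of \cite[Example 3.5]{BS} also has $\delta_\infty$ as its only invariant probability measure. There the isotropy group at $\infty$ is $\mathbb Z$, and $\infty$ belongs to every member of $[[G]]$. Thus $B([[G]])$ is hereditary, but $[[G]]$ does not generate $\Cs(G)$.

For the infinite dihedral action of \cite[Example 4.5]{BS}, condition (ii) of Theorem~\ref{hereditary} fails at the small set $\{\pm\infty\}$.
\end{example}

We finish with the reduced $\Cs$-algebra. Following X.~Ma and J.~Wu \cite{MW}, call $G$ \emph{fiberwise amenable} if, for every compact $K\subset G$ and $\varepsilon>0$, there is a finite non-empty set $F\subset G$ with $|KF\setminus F|\leq\varepsilon|F|$. For Hausdorff groupoids with orbits of at least three points, the next result is a dynamical reformulation of \cite[Theorem 4.8]{BS}.

\begin{corollary}\label{reduced}
Let $G$ be an ample groupoid with compact unit space and no fixed points. Then $[[G]]$ generates $\Cs_r(G)$ if and only if $G$ is not fiberwise amenable.
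\end{corollary}

\begin{proof}
Let $A=\Cs_r(G)$. A subgroup $\Lambda\leq\Gamma$ acts on $\ell^2(G)$ by the permutation representation coming from left multiplication. By \cite[Proposition 2.5]{BS}, $1\notin B(\Lambda)$ exactly when this representation weakly contains the trivial one. This is equivalent to the existence of a $\Lambda$-invariant mean on the set $G$, and to the existence of F\o lner sets for the action \cite{Ros}.

Since $\Gamma$ covers $G$, every compact subset of $G$ lies in finitely many members of $\Gamma$. So $G$ is fiberwise amenable exactly when $1\notin B$. By Lemma~\ref{local}(ii), this holds exactly when $\cP(A)\neq\emptyset$. There are no invariant point masses. By Corollary~\ref{criteria}(ii), it remains to show that $1\in B$ implies $D_Y=A_Y$ for every orbit $Y=\{x,y\}$ with two points.

Define $\Gamma_0$ and $N$ as in the proof of Theorem~\ref{hereditary}, and fix an arrow $k$ from $x$ to $y$. For $h\in G^x_x$, let $W_h$ be the product of a transposition containing $k$ and a transposition containing $kh$. Then $(W_h)_x=h$ and $(W_h)_y=kh^{-1}k^{-1}$. Hence $W_hW_{h'}W_{h'h}^{-1}$ contains $y$ and $hh'h^{-1}h'^{-1}$. It follows that $N$ contains the commutator subgroup of $G_x^x$.

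The group $\Lambda:=[\Gamma_0,\Gamma_0]$ is normal in $\Gamma$ with solvable quotient. A $\Lambda$-invariant mean on $G$ would therefore yield a $\Gamma$-invariant one. Since $1\in B$, we conclude that $1\in B(\Lambda)$.

For $U\in\Lambda$, we have $U_x\in N$. So in $A_Y$ we can write $p_{\{x\}}(1-U)=1-U'$ for some $U'\in\Gamma$. Consequently, $p_{\{x\}}\in p_{\{x\}}B(\Lambda)_Y\subset D_Y$. Since $\Gamma$ covers $G|_Y$, it follows that $D_Y=A_Y$.
\end{proof}

\begin{remark}
When $G$ has fixed points, Corollary~\ref{criteria} still decides whether $[[G]]$ generates $A=\Cs_r(G)$. However, $A_Y$ may then be a larger completion than $\Cs_r(G|_Y)$, and we have not translated the resulting criterion into purely dynamical terms.
\end{remark}

\end{document}
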